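\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Factorization of the dihedral Dunkl transform]{A factorization of the Dunkl transform for dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel of the Dunkl transform is a product of one dimensional Bessel kernels for the group $\mathbb{Z}_2^2$, whereas the known expressions for a general dihedral group are multiple integrals. We show that the transform itself reduces to the group $\mathbb{Z}_2^2$. For all non-negative multiplicities, the Dunkl transform of the dihedral group $I_{2k}$ is a composition of $k$ Dunkl transforms of $\mathbb{Z}_2^2$, separated by inversions. In the same way, for every reflection group, the $(\kappa,2/k)$-generalized Fourier transform is a composition of $k$ Dunkl transforms.

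For multiplicities attached to the quaternions and the octonions, we realize the Dunkl transform of invariant functions, for dihedral groups of every order, inside an ordinary Fourier transform. We also obtain a Poisson summation formula for it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dunkl operators \cite{D89} form a commuting family of deformations of the partial derivatives, attached to a finite reflection group and a multiplicity function. They are diagonalized by the {\em Dunkl transform} \cite{D92,dJ}, and they are conjugated to the partial derivatives by a positive {\em intertwining operator} \cite{R99}. A further deformation, depending on a radial parameter $a>0$, is the $(\kappa,a)$-generalized Fourier transform of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO}. The general theory continues to develop: uniform bounds on the Dunkl kernel were recently given in \cite{La}, and the absolute continuity of the measures representing the intertwining operator in \cite{JJLW}.

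There are two situations in which the Dunkl transform reduces to classical transforms. For the groups $\mathbb{Z}_2^m$ it is built from one dimensional Hankel transforms. For a Weyl group with the multiplicities of a symmetric space, its restriction to invariant functions is the radial part of a Euclidean Fourier transform, see the appendix of \cite{R03}. Among the irreducible dihedral groups, this covers only $I_3$, $I_4$ and $I_6$, with special multiplicities.

For the remaining dihedral cases, research has concentrated on the kernel. Series were obtained in \cite{De,DDY}, and a closed form of the Laplace transform of the kernel in \cite{CDL}. Xu \cite{Xu} computed the intertwining operator on a class of functions by an integral over a simplex. The closest predecessor of the present work is the paper of De Bie and Lian \cite{DBL}, where the kernel of every dihedral group is written as an integral of Humbert functions. In that paper, the substitution $z\mapsto z^k$ reduces the angular variable to the group $\mathbb{Z}_2^2$. The radial variable is not reduced, and this is the origin of the Humbert functions.

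The aim of this paper is to carry out the reduction in both variables. Let $\F_\kappa$ be the Dunkl transform of an arbitrary reflection group, let $2\lambda+2$ be its homogeneous dimension, and put
\[
\R f(x)=|x|^{-2\lambda-2-2/k}f(x/|x|^2).
\]
We prove in Theorem \ref{general} that
\[
\F_{\kappa,2/k}=\F_\kappa\,\R\,\F_\kappa\,\R\cdots\R\,\F_\kappa\qquad(k\text{ factors }\F_\kappa).
\]
Our main result, Theorem \ref{main}, states that the same word for the group $\mathbb{Z}_2^2$, with one multiplication by the complex coordinate inserted, gives the full Dunkl transform of $I_{2k}$. No invariance is assumed, and the place of the insertion records the behaviour of the function under rotations. When the two multiplicities are half-integers with sum $0$, $1$ or $3$, the $k$ transforms can be performed simultaneously in $k$ independent variables. This gives a Euclidean model of the transform of invariant functions for dihedral groups of every order, including the non-crystallographic ones (Theorem \ref{model}). It also leads to a Poisson summation formula (Theorem \ref{poisson}). To our knowledge these four statements are new.

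The mechanism is classical. Transforms of Fourier type have quotients of gamma functions as Mellin multipliers, and we apply Gauss's multiplication formula to these. Identities of this kind are familiar for Kloosterman sums, see e.g. \cite{DI}. Building a generalized Fourier transform from the ordinary one by means of a monomial map is an idea that we take from Braverman and Kazhdan \cite{BK}. The summation formula is proved by Hecke's contour argument.

We should be clear about what is not achieved. The question one would most like to answer for dihedral groups is R\"osler's conjecture \cite{R03} that the generalized Bessel functions have a positive product formula for all non-negative multiplicities. We do not settle it. The results below are exact identities for the transform and contain no such positivity statement.

Section 2 recalls the facts that we use. Section 3 treats arbitrary reflection groups. Section 4 contains the results for dihedral groups. Conclusions and a list of notations close the paper.

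\section{Preliminaries}

\subsection{Basics of Dunkl theory}
Let $G$ be a finite reflection group on $\mathbb{R}^m$ with positive roots $R_+$ and multiplicity function $\kappa\ge0$. Put
\[
\omega_\kappa(x)=\prod_{v\in R_+}|\langle v,x\rangle|^{2\kappa(v)},\qquad
\lambda=\frac m2-1+\sum_{v\in R_+}\kappa(v).
\]
We assume that $\lambda\ge0$, which is automatic for $m\ge2$. We write $x=rx'$ with $r=|x|$. The Dunkl Laplacian is denoted by $\Delta_\kappa$ and the Dunkl kernel by $E_\kappa$. The Dunkl transform is
\[
\F_\kappa f(y)=c_\kappa^{-1}\int_{\mathbb{R}^m}E_\kappa(-ix,y)f(x)\omega_\kappa(x)dx,\qquad
c_\kappa=\int_{\mathbb{R}^m}e^{-|x|^2/2}\omega_\kappa(x)dx.
\]
We use the following three facts.

First, $\F_\kappa$ commutes with $G$, is a homeomorphism of the Schwartz space, and extends to a unitary operator on $L^2(\omega_\kappa)$. Its kernel is symmetric \cite{dJ}.

Second, let $\cH_n$ be the space of restrictions to the unit sphere of the homogeneous polynomials of degree $n$ annihilated by $\Delta_\kappa$. Among the polynomials of degree at most $n$ on the sphere, $\cH_n$ is the orthogonal complement, for the weight $\omega_\kappa$, of those of smaller degree. Every polynomial on $\mathbb{R}^m$ is a sum of terms $r^{n+2j}Y(x')$ with $Y\in\cH_n$ \cite[Section 7.1]{DX}.

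Third, for $Y\in\cH_n$ and $t>0$ one has the Hecke identity
\begin{equation}\label{hecke}
\F_\kappa\big(r^ne^{-tr^2/2}Y\big)=(-i)^n\,t^{-n-\lambda-1}\,r^ne^{-r^2/(2t)}Y.
\end{equation}
It follows from \cite[Proposition 7.7.2]{DX} by a dilation.

We call a function $f$ {\em tempered} if $(1+|x|)^{-L}f\in L^1(\omega_\kappa)$ for some $L$. For tempered $f$ and $g$, the equation $g=\F_\kappa f$ means that
\[
\int g\,h\,\omega_\kappa\,dx=\int f\,(\F_\kappa h)\,\omega_\kappa\,dx
\]
for all Schwartz functions $h$. This determines $g$ and agrees with the usual definition on $L^1(\omega_\kappa)$ and $L^2(\omega_\kappa)$.

For $a>0$, the $(\kappa,a)$-generalized Fourier transform $\F_{\kappa,a}$ is a unitary operator on $L^2(|x|^{a-2}\omega_\kappa)$. Its Hecke identity and its covariance under dilations \cite[Section 5]{BKO} give, for $Y\in\cH_n$,
\begin{equation}\label{heckea}
\F_{\kappa,a}\big(r^ne^{-tr^a/a}Y\big)=e^{-i\pi n/a}\,t^{-2(n+\lambda)/a-1}\,r^ne^{-r^a/(at)}Y.
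\end{equation}

\subsection{A quotient of gamma functions}
For $\nu\ge0$ put
\[
M_\nu(s)=2^s\,\frac{\Gamma\left(\frac{\nu+1+s}{2}\right)}{\Gamma\left(\frac{\nu+1-s}{2}\right)}.
\]
This function is holomorphic for $\Re s>-1$ and has modulus one on $i\mathbb{R}$. By Stirling's formula and Cauchy's estimates, it and all its derivatives grow at most polynomially on each vertical line in that half-plane.

From now on we fix an integer $k\ge1$. For $0\le p\le k$ let
\[
\Sigma_p=\left\{\frac{p-1}{k},\frac{p-3}{k},\ldots,\frac{1-p}{k}\right\},\qquad
M^{[p]}_\nu(s)=\prod_{\sigma\in\Sigma_p}M_\nu(s+\sigma).
\]
The set $\Sigma_p$ has $p$ elements, lies in $(-1,1)$ and is symmetric about $0$. In particular $M_\nu^{[0]}=1$.

\begin{lemma}\label{gauss}
Let $0\le l\le k$, and let $\nu,\nu'\ge0$ with $|\nu-\nu'|=1$. Then
\[
k^{-ks}M_{(k-l)\nu+l\nu'}(ks)=M_\nu^{[k-l]}(s)\,M_{\nu'}^{[l]}(s).
\]
\end{lemma}

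\begin{proof}
Both sides are unchanged when $(\nu,k-l)$ and $(\nu',l)$ are interchanged, so we may assume $\nu'=\nu+1$. Gauss's formula
\[
\Gamma(kx)=(2\pi)^{(1-k)/2}k^{kx-1/2}\prod_{j=0}^{k-1}\Gamma(x+j/k)
\]
gives
\[
k^{-ks}M_{k\nu+l}(ks)=2^{ks}\prod_{j=0}^{k-1}\frac{\Gamma\left(\frac{\nu+q_j+s}{2}\right)}{\Gamma\left(\frac{\nu+q_j-s}{2}\right)},\qquad q_j=\frac{l+1+2j}{k}.
\]
The numbers $q_j$ with $j<k-l$ form the set $1+\Sigma_{k-l}$. The remaining ones form the set $2+\Sigma_l$. By the symmetry of $\Sigma_p$ we may replace $\sigma$ by $-\sigma$ in the denominators. Since the elements of $\Sigma_p$ have sum zero, the powers of $2$ also agree.
\end{proof}

\section{A factorization for arbitrary reflection groups}

We first introduce spaces of functions on which all factors are defined. For a Schwartz function $\Phi$ on the line $i\mathbb{R}$, a harmonic $Y\in\cH_n$ and $c\in\mathbb{R}$, put
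\[
[\Phi,Y]_c(x)=\frac{Y(x')}{2\pi i}\int_{i\mathbb{R}}\Phi(s)\,r^{s+c-\lambda-1}ds.
\]
Let $\D_c$ be the linear span of these functions for all $\Phi$, $n$ and $Y$. Equivalently, $\D_c$ consists of the finite sums of functions $r^{c-\lambda-1}\varphi(\log r)Y(x')$ with $\varphi$ in the Schwartz space of $\mathbb{R}$. For $|c|<1$ its elements are tempered.

The inversion
\begin{equation}\label{inv}
\R f(x)=|x|^{-2\lambda-2-2/k}f(x/|x|^2)
\end{equation}
is an involution, and
\begin{equation}\label{invm}
\R[\Phi(s),Y]_c=[\Phi(-s),Y]_{-c-2/k}.
\end{equation}

\begin{lemma}\label{homog}
Let $Y\in\cH_n$ and $\nu=n+\lambda$. For $|\Re s|<1$ we have
\begin{equation}\label{hom}
\F_\kappa\big(r^{s-\lambda-1}Y\big)=(-i)^nM_\nu(s)\,r^{-s-\lambda-1}Y.
\end{equation}
For $|c|<1$, the transform $\F_\kappa$ maps $\D_c$ into $\D_{-c}$. For $0\le p\le k$,
\begin{equation}\label{block}
(\R\F_\kappa)^p\,[\Phi,Y]_{(p-1)/k}=(-i)^{pn}\,\big[M_\nu^{[p]}\Phi,Y\big]_{-(p+1)/k}.
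\end{equation}
\end{lemma}

\begin{proof}
Put $b_\pm=(\nu+1\pm s)/2$. Both numbers have positive real part. We pair \eqref{hecke} with a Schwartz function, multiply by $t^{b_--1}$ and integrate over $t>0$. The two integrals in $t$ are
\begin{align*}
\int_0^\infty t^{b_--1}r^ne^{-tr^2/2}dt&=2^{b_-}\Gamma(b_-)\,r^{s-\lambda-1},\\
\int_0^\infty t^{b_--\nu-2}r^ne^{-r^2/(2t)}dt&=2^{b_+}\Gamma(b_+)\,r^{-s-\lambda-1}.
\end{align*}
Fubini's theorem applies because $r^{\pm\Re s-\lambda-1}$ are tempered. This proves \eqref{hom}.

Let $|c|<1$. We replace $s$ by $s+c$ in \eqref{hom} and integrate against $\Phi(s)$ over $i\mathbb{R}$. Using Fubini's theorem again, we get
\[
\F_\kappa[\Phi(s),Y]_c=(-i)^n[M_\nu(c-s)\Phi(-s),Y]_{-c}\in\D_{-c}.
\]
By \eqref{invm}, it follows that
\[
\R\F_\kappa[\Phi(s),Y]_c=(-i)^n[M_\nu(s+c)\Phi(s),Y]_{c-2/k}.
\]
If we start at $c=(p-1)/k$ and apply this $p$ times, the index $c$ runs through $\Sigma_p\subset(-1,1)$. This gives \eqref{block}.
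\end{proof}

The next lemma recognizes an operator from its action on Gaussians. Put
\[
\mathcal{L}=L^2\big(\mathbb{R}^m,|x|^{2/k-2}\omega_\kappa\big),\qquad
e_{\mu,t}(r)=r^{\mu/k-\lambda}\exp\big(-tk\,r^{2/k}/2\big),
\]
where $\mu\ge0$ and $t>0$. By Euler's integral and Mellin inversion, we have $e_{\mu,t}Y=[\Phi_{\mu,t},Y]_{1-1/k}$ with
\begin{equation}\label{Phi}
\Phi_{\mu,t}(s)=\frac k2\,\Gamma\left(\frac{\mu+1-ks}{2}\right)\left(\frac{2}{kt}\right)^{(\mu+1-ks)/2}.
\end{equation}
Directly from this formula,
\begin{equation}\label{Phife}
t^{-\mu-1}\,\Phi_{\mu,1/t}(-s)=k^{-ks}M_\mu(ks)\,\Phi_{\mu,t}(s).
\end{equation}

\begin{lemma}\label{recog}
Let $A$ be a bounded operator on $\mathcal{L}$, $Y\in\cH_n$, $\mu\ge0$ and $\epsilon\in\mathbb{C}$. Suppose that $A(e_{\mu,t}Y)=\epsilon\,t^{-\mu-1}e_{\mu,1/t}Y$ for all $t>0$. Then for every Schwartz function $\Phi$,
\[
\R A\,[\Phi,Y]_{1-1/k}=\epsilon\,\big[k^{-ks}M_\mu(ks)\Phi(s),Y\big]_{-1-1/k}.
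\]
\end{lemma}

\begin{proof}
By \eqref{invm}, we have to show that
\[
A[\Phi(s),Y]_{1-1/k}=\epsilon\,[k^{ks}M_\mu(-ks)\Phi(-s),Y]_{1-1/k}.
\]
By Plancherel's theorem, $\Phi\mapsto[\Phi,Y]_{1-1/k}$ is a multiple of an isometry from $L^2(i\mathbb{R})$ to $\mathcal{L}$. Hence both sides are continuous in $\Phi\in L^2(i\mathbb{R})$. They agree for $\Phi=\Phi_{\mu,t}$, by the hypothesis and \eqref{Phife}. Up to a constant, $\Phi_{\mu,t}(s)$ equals $t^{ks/2}\Phi_{\mu,1}(s)$, and $\Phi_{\mu,1}$ has no zeros. By the uniqueness theorem for the Fourier transform, these functions span a dense subspace of $L^2(i\mathbb{R})$.
\end{proof}

\begin{theorem}\label{general}
Let $G$ be a finite reflection group, $\kappa\ge0$, $\lambda\ge0$, and let $k$ be a positive integer. On the dense subspace $\D_{1-1/k}$ of $\mathcal{L}$ we have
\[
\F_{\kappa,2/k}=\F_\kappa\,(\R\F_\kappa)^{k-1}.
\]
\end{theorem}

\begin{proof}
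Let $Y\in\cH_n$ and $\nu=n+\lambda$. By \eqref{heckea}, Lemma \ref{recog} applies to $A=\F_{\kappa,2/k}$ with $\mu=k\nu$ and $\epsilon=(-i)^{kn}$. By Lemma \ref{gauss} with $l=0$, we have $k^{-ks}M_{k\nu}(ks)=M_\nu^{[k]}(s)$. Comparison with \eqref{block} for $p=k$ shows that $\R\F_{\kappa,2/k}=(\R\F_\kappa)^k$ on $\D_{1-1/k}$. We then apply the involution $\R$.
\end{proof}

\begin{remark}
Only the complete product is asserted to be unitary. The intermediate functions belong to the spaces $\D_c$ and need not be square integrable. Their transforms are taken in the tempered sense of Section 2.1.
\end{remark}

\begin{ex}
For $k=2$, the theorem reads $\F_{\kappa,1}=\F_\kappa\R\F_\kappa$. The Dunkl transform of $e^{-|x|}$ is a multiple of $(1+|x|^2)^{-\lambda-3/2}$, and this function is fixed by $\R$. We recover the fact that $e^{-|x|}$ is fixed by $\F_{\kappa,1}$.
\end{ex}

\section{The case of dihedral groups}

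We identify $\mathbb{R}^2$ with $\mathbb{C}$. Up to a constant, the weight of the group $I_{2k}$ with multiplicities $\alpha,\beta\ge0$ is
\[
\omega^{(k)}(z)=|\Im z^k|^{2\alpha}\,|\Re z^k|^{2\beta}.
\]
For $\beta=0$, the Dunkl operators are those of $I_k$ with multiplicity $\alpha$, so the odd dihedral groups are included. We write $\F^{(k)}$, $\Delta^{(k)}$ and $\cH_n^{(k)}$ for the corresponding transform, Laplacian and spaces of harmonics.

For $k=1$ the group is $\mathbb{Z}_2^2$, and we drop the superscript. Thus $\F$ is the product of the rank one transforms with multiplicities $\beta$ and $\alpha$ in the real and the imaginary part of the variable, which we denote by $X$. In this section, $\R$, $\D_c$, $\mathcal{L}$ and $\lambda=\alpha+\beta$ always refer to $\mathbb{Z}_2^2$. The number that replaces $\lambda$ in \eqref{hecke} for the group $I_{2k}$ is $k\lambda$.

\subsection{The harmonics}
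We need the harmonics in a form adapted to multiplication by the coordinate. The basis below is essentially Dunkl's \cite[Section 7.6]{DX}, ordered as in \cite{CMV}. We include the short proof.

On the unit circle $|\zeta|=1$ with weight $\omega$, and for $n\ge0$, let $\phi_n$ be $\zeta^n$ minus its orthogonal projection on the span of the $\zeta^j$ with $-n\le j<n$. Put $\phi_{-n-1}=\overline{\zeta\phi_n}$. For $n\in\mathbb{Z}$ and $0\le l<k$, put
\[
\psi_{kn+l}(\zeta)=\zeta^l\phi_n(\zeta^k).
\]

\begin{lemma}\label{harm}
The functions $\psi_N$, $N\in\mathbb{Z}$, form a basis of the trigonometric polynomials, and $\psi_N\in\cH^{(k)}_{|N|}$. Moreover, for all $n\in\mathbb{Z}$,
\[
\phi_n\in\cH_{|n|},\qquad \zeta\phi_n\in\cH_{|n+1|}.
\]
\end{lemma}

\begin{proof}
In the order $0,-1,1,-2,2,\ldots$, the transition from the $\zeta^n$ to the $\phi_n$ is unitriangular. Hence the $\phi_n$ form a basis, and so do the $\psi_N$.

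Let $p\ge0$. Since $\omega$ is even, powers of $\zeta$ with exponents of different parity are orthogonal. So $\phi_p$ contains only exponents of the parity of $p$, and it is also orthogonal to $\zeta^{-p-1}$. We conclude:
\begin{itemize}
\item $\phi_p$ has exponents in $[-p,p]$ and is orthogonal to $\zeta^j$ for $-p-1\le j\le p-1$;
\item $\phi_{-p-1}$ has exponents in $[-p-1,p-1]$ and is orthogonal to $\zeta^j$ for $|j|\le p$.
\end{itemize}

Let $N=kn+l$. By these ranges of exponents, $\psi_N$ has degree $|N|$. Consider a power $\zeta^e$ with $|e|<|N|$. If $e\not\equiv l \pmod k$, it is orthogonal to $\psi_N$ by rotation invariance. If $e=kj+l$, the inner product of $\psi_N$ and $\zeta^e$ for $\omega^{(k)}$ equals that of $\phi_n$ and $\zeta^j$ for $\omega$. For $n=p$, the condition $|e|<|N|$ forces $-p-1\le j\le p-1$. For $n=-p-1$, it forces $|j|\le p$. In both cases the inner product vanishes, so $\psi_N\in\cH^{(k)}_{|N|}$.

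The case $k=1$ gives $\phi_n\in\cH_{|n|}$. Finally, $\zeta\phi_n=\overline{\phi_{-n-1}}$ for all $n\in\mathbb{Z}$, and $\cH_{|n+1|}$ is closed under complex conjugation.
\end{proof}

\subsection{The Dunkl transform}
By decomposing under the rotation $z\mapsto e^{2\pi i/k}z$, every function on $\mathbb{C}\setminus\{0\}$ can be written uniquely as
\begin{equation}\label{dec}
f(\sqrt{k}\,z)=\sum_{l=0}^{k-1}z^l\,u_l(z^k).
\end{equation}
We call $f$ {\em admissible} if $u_l\in\D_{(k-l-1)/k}$ for all $l$. Equivalently, $f$ is a finite sum of functions
\[
|z|^{-k\lambda-1}\varphi(\log|z|)\,(z/|z|)^N
\]
with $N\in\mathbb{Z}$ and $\varphi$ a Schwartz function. Polynomials times Gaussians are admissible, and admissible functions are dense in $L^2(\omega^{(k)})$. We also write $X$ for the operator of multiplication by the complex coordinate.

\begin{theorem}\label{main}
Let $k\ge1$ and $\alpha,\beta\ge0$. For every admissible function \eqref{dec}, the Dunkl transform of the group $I_{2k}$ is given by
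\[
\F^{(k)}f(\sqrt{k}\,w)=\sum_{l=0}^{k-1}\overline{w}^{\,k-l}\,\Big(\R\,(\R\F)^{l}\,X\,(\R\F)^{k-l}u_l\Big)(w^k).
\]
The term with $l=0$ equals $\big(\F(\R\F)^{k-1}u_0\big)(w^k)$.
\end{theorem}

\begin{proof}
Fix $l$. For $v\in\mathcal{L}$, define $J_lv$ by
\[
(J_lv)(\sqrt k\,z)=(z/|z|)^l\,v(z^k).
\]
Under the substitution $X=z^k$, the measure $\omega^{(k)}(z)dz$ becomes a multiple of $|X|^{2/k-2}\omega(X)dX$. Thus $J_l$ is a multiple of a unitary map from $\mathcal{L}$ onto an eigenspace of the rotation by $2\pi/k$ in $L^2(\omega^{(k)})$. This eigenspace is preserved by $\F^{(k)}$. Hence $\F^{(k)}J_l=J_lA_l$ for a unitary operator $A_l$ on $\mathcal{L}$.

By linearity we may assume that only $u_l$ is non-zero, and that
\[
u_l=[\Phi,\phi_n]_{(k-l-1)/k},\qquad n\in\mathbb{Z}.
\]
Then $f=J_lv$ with $v=[\Phi,\phi_n]_{1-1/k}$. Put
\[
N=kn+l,\qquad\mu=|N|+k\lambda,\qquad\nu=|n|+\lambda,\qquad\nu'=|n+1|+\lambda.
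\]
The integers $n$ and $n+1$ do not have opposite signs. Therefore
\begin{equation}\label{deg}
|N|=(k-l)|n|+l|n+1|,\qquad\mu=(k-l)\nu+l\nu'.
\end{equation}

We first compute the left hand side. The function $J_l(e_{\mu,t}\phi_n)$ equals $|z|^{|N|}e^{-t|z|^2/2}\psi_N$, up to a constant that does not depend on $t$. By Lemma \ref{harm} and the identity \eqref{hecke} for $I_{2k}$, Lemma \ref{recog} applies to $A_l$ with $\epsilon=(-i)^{|N|}$. By Lemma \ref{gauss} and \eqref{invm}, we obtain
\begin{equation}\label{lhs}
A_lv=(-i)^{|N|}\,[\Psi(-s),\phi_n]_{1-1/k},\qquad\Psi=M_\nu^{[k-l]}M_{\nu'}^{[l]}\Phi.
\end{equation}

We next compute the right hand side. By \eqref{block},
\[
(\R\F)^{k-l}u_l=(-i)^{(k-l)|n|}\,\big[M_\nu^{[k-l]}\Phi,\phi_n\big]_{-(k-l+1)/k}.
\]
Multiplication by $X$ raises the index to $(l-1)/k$ and replaces $\phi_n$ by $\zeta\phi_n$. By Lemma \ref{harm}, this is a harmonic of degree $|n+1|$, so \eqref{block} applies again with $p=l$. Using \eqref{deg} and \eqref{invm}, we find
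\begin{equation}\label{rhs}
\R(\R\F)^lX(\R\F)^{k-l}u_l=(-i)^{|N|}\,[\Psi(-s),\zeta\phi_n]_{(l-1)/k}.
\end{equation}

The function \eqref{lhs} is the function \eqref{rhs} multiplied by $\overline{X}|X|^{-l/k}$. For $X=w^k$ we have
\[
(w/|w|)^l\,\overline{X}|X|^{-l/k}=\overline{w}^{\,k-l},
\]
which proves the formula. The last statement follows from $\overline{X}\,\R X=\R$.
\end{proof}

\begin{ex}[Root system $B_2$]
For $k=2$, write $f(\sqrt2\,z)=u_0(z^2)+z\,u_1(z^2)$. Then
\[
\F^{(2)}f(\sqrt2\,w)=(\F\R\F u_0)(w^2)+\overline{w}\,(\F X\R\F u_1)(w^2).
\]
As a check, take $\alpha=\beta=0$, $u_0=0$ and $u_1=e^{-|X|}$. Then $\F u_1=(1+|X|^2)^{-3/2}$ is fixed by $\R$. The Fourier transform of $X(1+|X|^2)^{-3/2}$ is $-i(X/|X|)e^{-|X|}$. The right hand side is therefore $-i\,w\,e^{-|w|^2}=-if(\sqrt2\,w)$, as it should be for a Hermite function of degree one.
\end{ex}

\subsection{A Euclidean model}
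Let $\A$ be the algebra of complex numbers, quaternions or octonions, of dimension $d\in\{2,4,8\}$. We choose an orthogonal decomposition $\A=U\oplus V$ into non-zero subspaces and define the multiplicities by
\[
\dim U=2\beta+1,\qquad\dim V=2\alpha+1.
\]
Then $\lambda=\alpha+\beta=d/2-1$. For $\xi\in\A$, put $\rho(\xi)=|\xi_U|+i|\xi_V|$. If $\beta=0$, we replace $|\xi_U|$ by the coordinate of $\xi$ on the line $U$. In the rest of this section, {\em invariant} means invariant under $I_{2k}$ if $\beta>0$, and under $I_k$ if $\beta=0$.

For $\xi=(\xi_1,\ldots,\xi_k)\in\A^k$, define
\[
\Pi(\xi)=\sqrt k\;\rho\big(\xi_1(\xi_2(\cdots\xi_k))\big)^{1/k},
\]
where the root has argument in $[0,\pi/k]$. We also introduce the weights
\[
W(\xi)=\prod_{l=1}^k|\xi_l|^{-2(l-1)/k},\qquad W^*(\xi)=\prod_{l=1}^k|\xi_l|^{-2(k-l)/k}.
\]
All exponents lie in $(-d,0]$, so both weights are tempered. Let $\F_0$ be the ordinary unitary Fourier transform on $\A^k=\mathbb{R}^{dk}$, with kernel $(2\pi)^{-dk/2}e^{-i\langle\xi,\eta\rangle}$.

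\begin{theorem}\label{model}
For every invariant Schwartz function $f$ on $\mathbb{C}$, we have, in the sense of tempered distributions on $\A^k$,
\[
\F_0\big(W\cdot(f\circ\Pi)\big)=W^*\cdot\big((\F^{(k)}f)\circ\Pi\big).
\]
\end{theorem}

\begin{proof}
We begin with a reduction to Gaussians. By Lemma \ref{harm}, the invariant harmonics are the functions $Y(\zeta^k)$, where $Y\in\cH_n$ is even in $\Im X$, and also even in $\Re X$ if $\beta>0$. For such $Y$ put $\nu=n+\lambda$, and consider the Schwartz functions
\begin{equation}\label{test}
f(\sqrt k\,z)=|z|^{kn}e^{-tk|z|^2/2}\,Y(z^k/|z|^k)=(e_{k\nu,t}Y)(z^k),\qquad t>0.
\end{equation}
Their closed span in the Schwartz space contains their derivatives in $t$. Hence it contains all invariant polynomials times a fixed Gaussian, and therefore all invariant Schwartz functions. Both sides of the asserted identity are continuous in $f$, so it suffices to treat \eqref{test}.

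Put $\Phi=\Phi_{k\nu,t}$ and $\Phi^*=(-i)^{kn}t^{-k\nu-1}\Phi_{k\nu,1/t}$. By \eqref{hecke},
\[
f(\sqrt k\,z)=[\Phi,Y]_{1-1/k}(z^k),\qquad\F^{(k)}f(\sqrt k\,z)=[\Phi^*,Y]_{1-1/k}(z^k).
\]
By \eqref{Phife} and Lemma \ref{gauss},
\begin{equation}\label{star}
\Phi^*(-s)=(-i)^{kn}\,\Phi(s)\prod_{l=1}^kM_\nu(s+\sigma_l),\qquad\sigma_l=\frac{k+1-2l}{k}.
\end{equation}

Let $P(X)=|X|^nY(X/|X|)$. On functions with the parities of $P$, the Dunkl Laplacian of $\mathbb{Z}_2^2$ is
\[
\partial_1^2+\frac{2\beta}{X_1}\partial_1+\partial_2^2+\frac{2\alpha}{X_2}\partial_2.
\]
It follows that $P\circ\rho$ is an ordinary harmonic polynomial of degree $n$ on $\A$. Left and right multiplications by non-zero elements of $\A$ are similarities. Consequently the polynomial
\[
Q(\xi)=P\circ\rho\,\big(\xi_1(\xi_2(\cdots\xi_k))\big)
\]
is harmonic and homogeneous of degree $n$ in each $\xi_l$. It is thus a finite sum of products $P_1(\xi_1)\cdots P_k(\xi_k)$ of homogeneous harmonic polynomials of degree $n$.

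Write $\xi'=(\xi_1/|\xi_1|,\ldots,\xi_k/|\xi_k|)$. Since the norm of $\A$ is multiplicative, the choice of the weights gives
\begin{align}
W(\xi)f(\Pi(\xi))&=\frac{Q(\xi')}{2\pi i}\int_{i\mathbb{R}}\Phi(s)\prod_{l=1}^k|\xi_l|^{s+\sigma_l-\lambda-1}ds,\label{pull}\\
W^*(\xi)\,\F^{(k)}f(\Pi(\xi))&=\frac{Q(\xi')}{2\pi i}\int_{i\mathbb{R}}\Phi^*(s)\prod_{l=1}^k|\xi_l|^{s-\sigma_l-\lambda-1}ds.\label{pullstar}
\end{align}
We now use \eqref{hom} for the space $\mathbb{R}^d$ with $\kappa=0$, whose parameter is again $d/2-1=\lambda$. Applied in each variable, it shows that for $s\in i\mathbb{R}$,
\[
\F_0\Big(Q(\xi')\prod_l|\xi_l|^{s+\sigma_l-\lambda-1}\Big)=(-i)^{kn}\,Q(\xi')\prod_lM_\nu(s+\sigma_l)\,|\xi_l|^{-s-\sigma_l-\lambda-1}.
\]
We integrate this against $\Phi(s)$, use \eqref{star} and replace $s$ by $-s$. The result is that $\F_0$ maps \eqref{pull} to \eqref{pullstar}.
\end{proof}

\begin{ex}
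Up to the order of the two multiplicities, the quaternions give $(\alpha,\beta)=(1,0)$ and $(\frac12,\frac12)$. The octonions give $(3,0)$, $(\frac52,\frac12)$, $(2,1)$ and $(\frac32,\frac32)$. In each case $k$ is arbitrary. For instance, the Dunkl transform of $I_5$-invariant functions with multiplicity $3$ is realized inside the Fourier transform on $\mathbb{R}^{40}$. No symmetric space has this reflection group as its Weyl group.
\end{ex}

\subsection{A Poisson summation formula}
We keep the notation of Section 4.3. Let $\Lambda=\sqrt{2\pi}\,\Lambda_0$, where $\Lambda_0\subset\A$ is a self-dual lattice, for example $\mathbb{Z}^d$. For a homogeneous harmonic polynomial $P$ of degree $n$ on $\A$, Epstein's zeta function is
\[
Z_P(v)=\sum_{\xi\in\Lambda\setminus\{0\}}P(\xi/|\xi|)\,|\xi|^{-v},\qquad\Re v>d.
\]
We write $Z=Z_1$ and recall the classical properties of these functions, see \cite[Chapter I, \S5]{Si}. The function $Z_P$ is entire for $n>0$. The only singularity of $Z$ is a simple pole at $v=d$. One has $Z(0)=-1$, and $Z$ vanishes at the negative even integers. All these functions grow polynomially in vertical strips. In our normalization, the functional equation is
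\begin{equation}\label{epstein}
Z_P(\lambda+1-s)=(-i)^nM_{n+\lambda}(s)\,Z_P(\lambda+1+s).
\end{equation}

Put $\Lambda'=(\Lambda\setminus\{0\})^k$, and for $0\le j<k$ put
\[
b_j=-\frac{k^j}{4^j\,j!\,(k\lambda+1)_j}\prod_{l=0}^{k-1}Z\left(\frac{2(l-j)}{k}\right).
\]

\begin{theorem}\label{poisson}
Let $f$ be an invariant Schwartz function on $\mathbb{C}$ and let $g=\F^{(k)}f$. Then
\begin{align*}
&\sum_{\xi\in\Lambda'}W(\xi)\,f(\Pi(\xi))+\sum_{j=0}^{k-1}b_j\,(\Delta^{(k)})^jf(0)\\
&\qquad=\sum_{\xi\in\Lambda'}W^*(\xi)\,g(\Pi(\xi))+\sum_{j=0}^{k-1}b_j\,(\Delta^{(k)})^jg(0).
\end{align*}
Both series converge absolutely, and $\Pi(\Lambda')$ is a locally finite subset of the plane.
\end{theorem}

\begin{proof}
Denote the two series by $S$ and $S^*$. We have $|\Pi(\xi)|^k=k^{k/2}\prod_l|\xi_l|$, and the $|\xi_l|$ are bounded below on $\Lambda'$. This gives the local finiteness, the absolute convergence, and the continuity of both sides in $f$. As before, we may therefore assume that $f$ has the form \eqref{test}.

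For $\Re s$ sufficiently negative, put
\[
D(s)=\sum_{\xi\in\Lambda'}Q(\xi')\prod_l|\xi_l|^{s+\sigma_l-\lambda-1},
\]
and define $D^*(s)$ in the same way with $-\sigma_l$ in place of $\sigma_l$. The function $D$ is a finite sum of products $\prod_lZ_{P_l}(\lambda+1-s-\sigma_l)$, and similarly for $D^*$. So both continue meromorphically. They are holomorphic for $\Re s\ge0$, because $\lambda+1+|\sigma_l|<d$. By \eqref{epstein} and \eqref{star},
\[
H(s):=\Phi(s)D(s)=\Phi^*(-s)D^*(-s).
\]
By \eqref{Phi}, the function $H$ decays exponentially in vertical strips.

The functions $\Phi$ and $\Phi^*$ are holomorphic for $\Re s\le0$. In \eqref{pull} and \eqref{pullstar} we may thus move the line of integration to $\Re s=-L$, where $L$ is large and $\pm L$ are not poles of $H$. Summing over $\Lambda'$, we get
\[
S=\frac1{2\pi i}\int_{\Re s=-L}H(s)\,ds,\qquad S^*=\frac1{2\pi i}\int_{\Re s=L}H(s)\,ds.
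\]

Suppose first that $n>0$. Then $D$ and $D^*$ are entire. The first expression for $H$ is holomorphic for $\Re s\le0$ and the second for $\Re s\ge0$, so $S=S^*$. The terms at the origin vanish, because $(\Delta^{(k)})^jf$ and $(\Delta^{(k)})^jg$ are products of $P(z^k)$ and smooth radial functions.

Suppose next that $n=0$ and $Y=1$. Then $D=D^*$. Write
\[
f(\sqrt k\,z)=\sum_{j\ge0}f_j|z|^{2j},\qquad g(\sqrt k\,z)=\sum_{j\ge0}g_j|z|^{2j}.
\]
By \eqref{Phi}, the poles of $\Phi$ and $\Phi^*$ are simple and lie at $s_j=\lambda+(2j+1)/k$. The residues are $-f_j$ and $-g_j$. Let $I$ be the integral of $H/(2\pi i)$ over $i\mathbb{R}$. Moving both lines to $i\mathbb{R}$ gives
\[
S^*=I-\sum_{s_j<L}f_jD(s_j),\qquad S=I-\sum_{s_j<L}g_jD(s_j),
\]
where
\[
D(s_j)=\prod_{l=0}^{k-1}Z\left(\frac{2(l-j)}{k}\right).
\]
For $j\ge k$, one of the numbers $(l-j)/k$ is a negative integer, so $D(s_j)=0$. Hence
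\[
S-\sum_{j<k}f_jD(s_j)=S^*-\sum_{j<k}g_jD(s_j).
\]
Finally, $(\Delta^{(k)})^j|z|^{2j}=4^jj!\,(k\lambda+1)_j$. This shows that $-f_jD(s_j)=b_j(\Delta^{(k)})^jf(0)$, and likewise for $g$.
\end{proof}

\begin{remark}
For $k=1$ we have $W=W^*=1$ and $b_0=1$, and Theorem \ref{poisson} is the usual Poisson formula for the function $f\circ\rho$ on $\A$. For every $k$, all weights away from the origin are positive.
\end{remark}

\section{Conclusions}
We have expressed the Dunkl transform of every dihedral group, for all non-negative multiplicities, through rank one transforms, inversions and multiplication by the coordinate. The same method expresses the $(\kappa,2/k)$-generalized Fourier transform of any reflection group through its Dunkl transform. For the multiplicities attached to the normed division algebras, it gives a Euclidean model and a Poisson summation formula for dihedral groups of every order. The factors are oscillatory operators, and we have not been able to derive the positivity of the product formula from these identities.

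\section*{List of notations}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|}
\hline
$\lambda$ (in Section 4) & $\alpha+\beta$\\ \hline
$\F^{(k)}$, $\F$ & Dunkl transforms of $I_{2k}$ and $\mathbb{Z}_2^2$\\ \hline
$\F_0$ & Fourier transform on $\A^k$\\ \hline
$\R f(x)$ & $|x|^{-2\lambda-2-2/k}f(x/|x|^2)$\\ \hline
$M_\nu(s)$ & $2^s\,\Gamma(\frac{\nu+1+s}{2})/\Gamma(\frac{\nu+1-s}{2})$\\ \hline
$\Sigma_p$ & $\{(p-1-2j)/k:\ 0\le j<p\}$\\ \hline
$M_\nu^{[p]}(s)$ & $\prod_{\sigma\in\Sigma_p}M_\nu(s+\sigma)$\\ \hline
$[\Phi,Y]_c$ & $\frac{Y(x')}{2\pi i}\int_{i\mathbb{R}}\Phi(s)r^{s+c-\lambda-1}ds$\\ \hline
$\psi_{kn+l}(\zeta)$ & $\zeta^l\phi_n(\zeta^k)$\\ \hline
$\Pi(\xi)$ & $\sqrt k\,\rho(\xi_1(\xi_2(\cdots\xi_k)))^{1/k}$\\ \hline
$W(\xi)$, $W^*(\xi)$ & $\prod_l|\xi_l|^{-2(l-1)/k}$, \ $\prod_l|\xi_l|^{-2(k-l)/k}$\\ \hline
\end{tabular}
\end{center}

\end{document}
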